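\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\ba}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\renewcommand{\P}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[A short proof of the effective circle count]
{A short proof of the effective circle count for Apollonian packings}
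\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Oh which counts the circles of a bounded or periodic Apollonian packing, including the power saving and the leading constant. The counting function is the derivative of the area of a horizontal slice of the convex hull of the residual set. We estimate this area by an energy inequality whose only input is the spectral gap of the Laplacian. We also deduce their effective equidistribution theorem for closed horospheres.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Apollonian circle packings}
Take four mutually tangent circles, draw the incircle of each curvilinear triangle between them, and continue without end. The result is an Apollonian circle packing $\P$. Lee and Oh \cite{LO} counted its circles by curvature with a power saving error term. The aim of this paper is to prove their theorem by a short real-variable argument.

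Suppose that $\P$ is bounded or contains two parallel lines. Let $N_T(\P)$ be the number of circles of $\P$ of curvature less than $T$. The residual set $\Res(\P)$ is the closure of the union of the circles. It has Hausdorff dimension $\alpha=1.305\ldots$, and $\cH^\alpha(\Res(\P))$ denotes its Hausdorff measure. If $\P$ contains two lines, both $N_T(\P)$ and $\cH^\alpha(\Res(\P))$ are taken modulo a period, and the lines are not counted.

The group $\mathcal A_\P=\{g\in\PSL_2(\C):g\P=\P\}$ is geometrically finite, with limit set $\Res(\P)$ and critical exponent $\alpha$ (see \cite{KO}). The spectrum of the Laplacian on $\mathcal A_\P\ba\bH^3$ begins with the simple isolated eigenvalue $\alpha(2-\alpha)$. Fix $1<s_1<\alpha$ so that the rest of the spectrum lies in $[s_1(2-s_1),\infty)$.

\begin{thm}\label{count}
There is a constant $c_A>0$, the same for all $\P$, such that as $T\to\infty$,
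$$N_T(\P)=c_A\cdot\cH^\alpha(\Res(\P))\cdot T^\alpha+O\big(T^{\alpha-\frac{2(\alpha-s_1)}{5}}\big).$$
\end{thm}

This is \cite[Theorem 1.1]{LO}, with $2/5$ in place of $2/63$.

Here is the idea. Remove from $\bH^3$ the half-spaces standing on the disks of $\P$. What remains is the hyperbolic convex hull $\cC$ of $\Res(\P)$. A disk of radius $r$ removes area $\pi(r^2-y^2)_+$ from the horizontal plane at height $y$. So the area of the slice of $\cC$ at that height, differentiated with respect to $y^2$, is $\pi N_{1/y}(\P)+O(1)$. This area is the integral over a horosphere of the indicator function of $\cC$, which lies in $L^2(\mathcal A_\P\ba\bH^3)$. We show that horospheres equidistribute against \emph{every} $L^2$ function, in mean square over the height (Theorem \ref{ms}). Since $N_T(\P)$ is monotone, the resulting asymptotic can be differentiated.

\begin{rmk}\rm
\begin{enumerate}
\item The asymptotic $N_T(\P)\sim c_\P T^\alpha$ is due to Kontorovich and Oh \cite{KO}. The form of the constant comes from Oh and Shah \cite{OS}, who also read the radius of a circle as the height of a hemisphere. Power savings were obtained in \cite{LO} and by Vinogradov \cite{Vi}, using representations of $\PSL_2(\C)$. Kontorovich and Lutsko \cite{KL} reached the exponent $2/5$ by applying functional calculus to the Casimir operator, in coordinates adapted to a circle.

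\item The closest work is that of Edwards \cite{E3} on bounded packings. He writes the Dirichlet series of the radii as the integral of an Eisenstein series over the \emph{boundary} of the convex core, and continues it meromorphically. His error term is sharper than ours. We use the solid core instead. Our proof of Theorem \ref{count} needs no trace inequality, resolvent, analytic continuation or representation theory. It also covers the periodic case and yields the constant without appeal to \cite{OS}.

\item Counting by the wave equation is due to Lax and Phillips \cite{LP}, and their method was adapted to horospheres in \cite{Ko,KL,Lu}. Inhomogeneous differential equations for averages over pieces of horospheres go back to Burger \cite{Bu}; see also \cite{E1}. The energy inequality itself is classical. The choice of test function and the short proof of Theorem \ref{ms} appear to be new.
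\end{enumerate}
\end{rmk}

\subsection{Closed horospheres in the unit tangent bundle}
Lee and Oh derive their count from an equidistribution theorem in the unit tangent bundle. We do not need that theorem, but it too follows from Theorem \ref{ms}.

Let $n=2$ or $3$, and let $G=\PSL_2(\R)$ or $\PSL_2(\C)$ act on $\bH^n=\{(x,y):x\in\R^{n-1},\,y>0\}$. Let $N=\{n_x\}$ be the group of translations, $A=\{a_y\}$ the group of dilations $z\mapsto yz$, $K$ the stabilizer of $j=(0,1)$, and $M$ the centralizer of $A$ in $K$. For $g=n_xa_yk$ we use the Haar measure $dg=y^{-n}dx\,dy\,dk$, where $K$ has mass one.

Let $\G<G$ be torsion-free and geometrically finite, with critical exponent $\delta>(n-1)/2$, and suppose that $\G\ba\G N$ is closed. Put $\G_\infty=\G\cap N$ and
$$\psi^N(a_y)=\int_{\G_\infty\ba N}\psi(n_xa_y)\,dx .$$
Section \ref{s:base} recalls the Patterson--Sullivan measure $\nu_j$, the base eigenfunction $\phi_0$, the parameter $s_1$ and the constant $\kappa_\G$. The Burger--Roblin measure $m^{\BR}$ on $\G\ba G$ \cite{Bu,Ro} is induced by the left $\G$-invariant and right $M$-invariant measure
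$$\psi\mapsto\int\psi(ka_yn_x)\,y^{\delta-1}\,dx\,dy\,d\nu_j(k(\infty)),\qquad\psi\in C_c(G)^M;$$
here $k(\infty)$ is the base point of the horosphere $ka_yN$. We write $\cS_i$ for the $L^2$-Sobolev norm of order $i$ on $\G\ba G$.

\begin{thm}\label{equi}
Let $0<\mathbf s_\G<\delta-s_1$. For $\psi\in C_c^\infty(\G\ba G)^M$ and $0<y<1$,
$$\psi^N(a_y)=\kappa_\G\, m^{\BR}(\psi)\,y^{n-1-\delta}+O\big(\cS_{n+1}(\psi)\,y^{n-1-\delta+\mathbf s_\G}\big).$$
\end{thm}

As in \cite{LO}, the implied constant may depend on the support of $\psi$.

\subsection{The spectral form of the main term}
Suppose also that $\delta<n-1$. The translates of $\phi_0$ span a complementary series representation $V\subset L^2(\G\ba G)$. It is the sum of inequivalent $K$-types $V_\ell$, where $\ell\in\Z$ and $\dim V_\ell=1$ if $n=2$, while $\ell\ge0$ and $\dim V_\ell=2\ell+1$ if $n=3$. Let $\phi_\ell$ be a unit vector in the line $V_\ell^M$.

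\begin{thm}\label{spec}
We have $\phi_\ell^N(a_y)=c_n(\ell)\,y^{n-1-\delta}$, where $0<|c_n(\ell)|\le\kappa_\G\sqrt{\dim V_\ell}$. For $\psi\in C_c^\infty(\G\ba G)^M$,
$$\kappa_\G\, m^{\BR}(\psi)=\sum_\ell c_n(\ell)\la\psi,\phi_\ell\ra\quad\text{and}\quad\sum_\ell|c_n(\ell)\la\psi,\phi_\ell\ra|\ll\cS_2(\psi).$$
\end{thm}

\begin{rmk}\rm
\begin{enumerate}
\item These two statements contain \cite[Theorems 1.3 and 1.6]{LO}, where the norm is $\cS_{2n-1}$ and the saving is $2\mathbf s_\G/(2n+1)$. For higher dimensions and earlier improvements of the rate, see \cite{MO,E2,Lu}.
\item Theorem \ref{equi} is proved by Mellin inversion, following Zagier \cite{Za} and Sarnak \cite{Sa}. An inversion formula for the Poisson transform (Lemma \ref{inv}) reduces it to $K$-invariant functions. This replaces the ladder operators and the decay of matrix coefficients used in \cite{LO}.
\end{enumerate}
\end{rmk}

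\subsection{Organization}
Section \ref{s:base} states the classical results that we use. Section \ref{s:ms} proves the mean square estimate, and Section \ref{s:count} completes the proof of Theorem \ref{count}. Sections \ref{s:t1} and \ref{s:comp}, which play no part in the count, prove Theorems \ref{equi} and \ref{spec}. We do not revisit the applications to sectors and sieves in \cite{LO}.

\section{The base eigenfunction and its horospherical average}\label{s:base}

Put $\rho=(n-1)/2$, so that $\rho\le1$. Let $\G<G$ be geometrically finite, with limit set $\Lambda$ and critical exponent $\delta>\rho$. Torsion is allowed until Section \ref{s:t1}. Norms and inner products of functions on $X=\G\ba\bH^n$ are those of $L^2(X,y^{-n}dx\,dy)$. With $\Delta_x=\sum\partial_{x_i}^2$, the Laplacian is
\begin{equation}\label{lap}
\Delta=\rho^2-(y\partial_y-\rho)^2-y^2\Delta_x .
\end{equation}

\begin{thm}[Patterson \cite{Pa}, Sullivan \cite{S1,S2}, Lax--Phillips \cite{LP}]\label{ps}
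Up to a scalar, there is a unique nonzero finite measure $\nu_j$ on $\Lambda$ which is $\G$-conformal of dimension $\delta$ for the spherical metric. It has no atoms. If $d\mu(u)=(1+|u|^2)^\delta d\nu_j(u)$, then
$$\phi_0(x,y)=\int_{\R^{n-1}}\Big(\frac{y}{|x-u|^2+y^2}\Big)^\delta d\mu(u)$$
lies in $L^2(X)$ and satisfies $\Delta\phi_0=\delta(2\rho-\delta)\phi_0$. This eigenvalue is simple, isolated, and the bottom of the spectrum.
\end{thm}

We scale $\nu_j$ so that $\|\phi_0\|=1$, and fix $\rho<s_1<\delta$ such that
\begin{equation}\label{gap}
\la\Delta u,u\ra\ge s_1(2\rho-s_1)\|u\|^2\quad\text{for all $u\perp\phi_0$ in the domain of $\Delta$.}
\end{equation}

The group $\G_\infty=\G\cap N$ is a lattice in a subspace $L\subset\R^{n-1}$, possibly zero. We assume throughout that $\Lambda-\{\infty\}$ lies within a bounded distance, say $R-1$, of $L$. Fix a nonnegative $\eta\in C_c^\infty(\R^{n-1})$ whose $\G_\infty$-periodization $\bar\eta$ is at most $1$, and equals $1$ within distance $R$ of $L$. For a function $w$ on $X$, put
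$$w^\eta(y)=\int_{\R^{n-1}}\eta(x)\,w(x,y)\,dx .$$
Finally, for $\operatorname{Re}s>\rho$ let
$$c(s)=\int_{\R^{n-1}}\frac{dx}{(1+|x|^2)^{s}},\qquad\kappa_\G=c(\delta)\cdot\mu(\G_\infty\ba\R^{n-1}).$$

Versions of the following computation appear in \cite{KO,LO}.

\begin{lem}\label{avg}
We have $\phi_0^N(a_y)=\kappa_\G y^{2\rho-\delta}$ and $\phi_0^\eta(y)=\kappa_\G y^{2\rho-\delta}+O(y^\delta)$.
\end{lem}

\begin{proof}
The measure $\mu$ is $\G_\infty$-invariant, so unfolding gives
$$\phi_0^\eta(y)=\int_{\G_\infty\ba\R^{n-1}}\int_{\R^{n-1}}\bar\eta(u+x)\Big(\frac{y}{|x|^2+y^2}\Big)^\delta dx\,d\mu(u).$$
The same formula with $1$ in place of $\bar\eta$ gives $\phi_0^N(a_y)$, and then the inner integral is $c(\delta)y^{2\rho-\delta}$. For $u\in\Lambda$, the two inner integrals differ by at most $y^\delta\int_{|x|>1}|x|^{-2\delta}dx\ll y^\delta$.
\end{proof}

\section{Equidistribution in mean square}\label{s:ms}

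We keep the notation of Section \ref{s:base} and put $\tau=s_1-\rho>0$.

\begin{lem}\label{energy}
Let $F_t$, $t\ge0$, be real functions on $X$, smooth in $(t,z)$ and supported in a compact set for bounded $t$. Put $Z_t=F_t''+(\Delta-\rho^2)F_t$, where a prime denotes $\partial_t$. Then for $w\perp\phi_0$,
$$|\la F_t,w\ra|+|\la F_t',w\ra|\ll e^{\tau t}\|w\|\Big(\|F_0\|+\|F_0'\|+\|\nabla F_0\|+\int_0^t\|Z_v\|\,dv\Big).$$
\end{lem}

\begin{proof}
Let $u=F_t-\la F_t,\phi_0\ra\phi_0$ and $Q=\Delta-\rho^2+\tau^2$. By \eqref{gap}, all three terms of
$$\cE(t)=\|u'\|^2+\tau^2\|u\|^2+\la Qu,u\ra$$
are nonnegative. Up to a multiple of $\phi_0$ we have $u''=\tau^2u-Qu+Z_t$. Hence
$$\cE'=4\tau^2\la u,u'\ra+2\la Z_t,u'\ra\le2\tau\cE+2\|Z_t\|\sqrt{\cE},$$
and so $\sqrt{\cE(t)}\le e^{\tau t}\big(\sqrt{\cE(0)}+\int_0^t\|Z_v\|\,dv\big)$. To conclude, note that $\la\Delta u,u\ra\le\|\nabla F_t\|^2$, and that $u,u'$ have the same inner products with $w$ as $F_t,F_t'$.
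\end{proof}

\begin{thm}\label{ms}
For every $w\in L^2(X)$ and $0<Y\le1$,
$$\Big(\int_Y^{eY}\big|w^\eta(y)-\kappa_\G\la w,\phi_0\ra\,y^{2\rho-\delta}\big|^2\,\frac{dy}y\Big)^{1/2}\ll\|w\|\,Y^{2\rho-s_1}.$$
\end{thm}

\begin{proof}
For $w=\phi_0$ this follows from Lemma \ref{avg}, as $\delta>2\rho-s_1$. So we may assume that $w$ is real and orthogonal to $\phi_0$. For real $h\in C_c^\infty((0,1))$, put
$$f_t(x,y)=\eta(x)\,y^\rho\,h(t+\log y),\qquad F_t=\sum_{\gamma\in\G}f_t\circ\gamma .$$
On $f_t$ the operator $y\partial_y-\rho$ acts as $\partial_t$. Thus \eqref{lap} gives
$$f_t''+(\Delta-\rho^2)f_t=-y^2\Delta_xf_t,$$
and the right side has norm $O(e^{-2t}\|h\|_2)$ in $L^2(\bH^n)$.

The support of $f_t$ lies in a ball of radius $t+O(1)$ about $j$. A ball of this radius, with any center, has volume $O(e^{2\rho t})$, and so contains $O(e^{2\rho t})$ points of the uniformly separated set $\G j$. Hence any given point is carried into the support of $f_t$ by only $O(e^{2\rho t})$ elements of $\G$. By Cauchy--Schwarz, summing over $\G$ a function supported there multiplies its $L^2$ norm by $O(e^{\rho t})$. Since $\rho\le1$ and $\|h\|_2\le\|h'\|_2$, we obtain
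$$\|Z_t\|\ll e^{-t}\|h'\|_2,\qquad\|F_0\|+\|F_0'\|+\|\nabla F_0\|\ll\|h'\|_2 .$$

Take $t=-\log Y$, and let $U(v)$ be the value of $y^{-\rho}w^\eta(y)$ at $y=Ye^v$. Unfolding gives $\la F_t,w\ra=\int_0^1Uh$ and $\la F_t',w\ra=\int_0^1Uh'$. By Lemma \ref{energy},
$$\Big|\int_0^1Uh\Big|+\Big|\int_0^1Uh'\Big|\ll Y^{-\tau}\|w\|\,\|h'\|_2 .$$
Fix $h_0\in C_c^\infty((0,1))$ of integral one. Any real $\chi\in C_c^\infty((0,1))$ can be written as $(\int\chi)h_0+h'$, with $h$ as above and $\|h'\|_2\ll\|\chi\|_2$. Therefore $|\int U\chi|\ll Y^{-\tau}\|w\|\,\|\chi\|_2$. This means that $\|U\|_{L^2(0,1)}\ll Y^{-\tau}\|w\|$, which is the claim.
\end{proof}

\section{Application to counting circles}\label{s:count}

Let $n=3$ and $\G=\mathcal A_\P$, so that $\rho=1$, $\delta=\alpha$ and $\Lambda=\Res(\P)$. The assumption of Section \ref{s:base} holds: $L=0$ if $\P$ is bounded, and $L$ is parallel to the two lines otherwise.

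\subsection{Slices of the convex hull}
The components of $\hat\C-\Lambda$ are disjoint open disks, one for each member of $\P$. The open half-spaces of $\bH^3$ standing on them are also disjoint. Let $\cC$ be the complement of their union. A round disk which misses $\Lambda$ lies in one component, so $\cC$ is the convex hull of $\Lambda$. The convex core $\G\ba\cC$ of a geometrically finite group has finite volume \cite{Bo}. Thus $1_\cC\in L^2(X)$.

Put $B(q)=1_\cC^\eta(\sqrt q)$. The set $\cC$ lies above the disk or strip that contains $\P$, where $\bar\eta=1$. So $B(q)$ is the area, modulo $\G_\infty$, of the slice of $\cC$ at height $\sqrt q$. If $\P$ is bounded, with outer circle $C_0$ of radius $r_0>\sqrt q$, then
$$B(q)=\pi(r_0^2-q)-\pi\sum_{C\ne C_0}(r(C)^2-q)_+ ,$$
where $r(C)$ is the radius of $C$. If $\P$ is periodic, then $B(q)$ is a constant minus $\pi\sum_C(r(C)^2-q)_+$, summed over one period. In both cases $B$ is continuous and piecewise linear, and for small $q>0$ its right derivative is
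\begin{equation}\label{der}
B'(q)=\pi\big(N_{q^{-1/2}}(\P)-\iota\big),
\end{equation}
with $\iota=2$ or $0$ respectively. In particular $B'$ is non-increasing.

\subsection{Proof of Theorem \ref{count}}
Write $B(q)=b\,q^{1-\alpha/2}+B_1(q)$, where $b=\kappa_\G\la1_\cC,\phi_0\ra$. Theorem \ref{ms} with $w=1_\cC$ gives
\begin{equation}\label{b1}
\int_{q/2}^{2q}B_1(p)^2\,dp\ll q^{3-s_1}.
\end{equation}
Let $q=T^{-2}$, $0<\e<1/4$ and $\lambda=\pm\e q$, and set
$$I_\pm=\int_0^1\!\!\int_0^1B'(q+\lambda v_1+\lambda v_2)\,dv_1dv_2=\frac1{\lambda^2}\Big(\int_{q+\lambda}^{q+2\lambda}B-\int_q^{q+\lambda}B\Big).$$
By monotonicity, $I_+\le B'(q)\le I_-$. The first expression shows that the main term of $B$ contributes $(1-\frac\alpha2)\,b\,T^\alpha(1+O(\e))$ to $I_\pm$. The second, with \eqref{b1} and Cauchy--Schwarz, shows that $B_1$ contributes $O\big((\e q)^{-3/2}q^{(3-s_1)/2}\big)=O(\e^{-3/2}T^{s_1})$. Choosing $\e=T^{-2(\alpha-s_1)/5}$ and using \eqref{der}, we get
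$$N_T(\P)=\frac{2-\alpha}{2\pi}\,b\,T^\alpha+O\big(T^{\alpha-\frac{2(\alpha-s_1)}5}\big).$$

It remains to compute $b$. The $\alpha$-dimensional Hausdorff measure of $\Lambda$ in the spherical metric is positive and finite \cite{S2,MU}. It is conformal, so by Theorem \ref{ps} it is a multiple of $\nu_j$. Equivalently, $\mu$ is a multiple of the Euclidean measure $\cH^\alpha|_\Lambda$. Thus $\mu=\cH^\alpha|_\Lambda/\|\Phi_\P\|$ and $\phi_0=\Phi_\P/\|\Phi_\P\|$, where
$$\Phi_\P(z)=\int_\Lambda P(z,u)^\alpha\,d\cH^\alpha(u),\qquad P((x,y),u)=\frac y{|x-u|^2+y^2}.$$
As $c(\alpha)=\pi/(\alpha-1)$, the coefficient of $T^\alpha$ is $c_A\cdot\cH^\alpha(\Res(\P))$ with
$$c_A=\frac{2-\alpha}{2(\alpha-1)}\cdot\frac{\la1_\cC,\Phi_\P\ra}{\|\Phi_\P\|^2}>0 .$$
For $g\in\PSL_2(\C)$ we have $P(gz,gu)|g'(u)|=P(z,u)$, and hence $\Phi_{g\P}\circ g=\Phi_\P$. So $c_A$ is unchanged when $\P$ is replaced by $g\P$. Every Apollonian packing is of the form $g\P$, and the proof is complete. \qed

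\section{Equidistribution in the unit tangent bundle}\label{s:t1}

From now on $\G$ is as in Theorem \ref{equi}. Since $\G\ba\G N$ is closed, either $\infty\notin\Lambda$ or $\infty$ is a bounded parabolic point \cite{Da,Bo}. So the assumption of Section \ref{s:base} holds. We take $R$ so large that the set of points of $\bH^n$ at Euclidean distance more than $R$ from $L$ is disjoint from its images under $\G-\G_\infty$. This is possible by proper discontinuity in the first case, and by the existence of standard cusp regions \cite{Bo} in the second. There are two consequences.
\begin{enumerate}
\item[(a)] The orbit of a point of this set, and hence the orbit of any compact subset of $\bH^n$, stays at bounded Euclidean distance from $L$.
\item[(b)] Modulo $\G_\infty$, each orbit has $O(1)$ points at which $y>1$ or $\bar\eta(x)\ne1$. Indeed, the points of this kind outside the set above form a relatively compact subset of $\G_\infty\ba\bH^n$.
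\end{enumerate}

We write $\sigma=\operatorname{Re}s$, $\hgt(x,y)=y$, $(g\psi)(g')=\psi(g'g)$, $H\psi=\partial_y(a_y\psi)|_{y=1}$ and $\psi^*=\max_{k\in K}|k\psi|$.

\subsection{Recovering a measure from its projection}
Say that a complex Radon measure $m$ on $\G\ba G$ has \emph{type $s$} and \emph{density $E$} if
$$m(pa_y\psi)=y^{2\rho-s}m(\psi)\quad(p\in NM),\qquad m(w)=\int_XEw\quad(w\in C_c(X)).$$
From its definition, $m^{\BR}$ has type $\delta$ and density $\phi_0$. For $\psi\in C_c(\G\ba G)^M$, the function $\psi^N(a_y)$ is bounded and vanishes for large $y$, by (a). So for $\sigma>2\rho$ the formula
$$m_s(\psi)=\int_0^\infty\psi^N(a_y)\,y^{s-2\rho}\,\frac{dy}y$$
defines an $M$-invariant measure. It has type $s$, and its density is the Eisenstein series $E_s(z)=\sum_{\gamma\in\G_\infty\ba\G}\hgt(\gamma z)^s$.

Let $m$ be one of these measures, with type $s$ and density $E$. Fix $k_0\in K$ interchanging $0$ and $\infty$, and put
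$$W_\psi(z)=\int_{\G\ba G}\psi(g)\,E(gk_0z)\,dg,\qquad z\in\bH^n .$$
Then $W_\psi(gz)=W_{k_0g^{-1}k_0^{-1}\psi}(z)$. For $\psi\in C_c^\infty(\G\ba G)$, differentiating along $A$ and $N$ gives
\begin{equation}\label{diff}
y\partial_yW_\psi(0,y)=W_{H\psi}(0,y),\qquad\Delta_xW_\psi=W_{D\psi},
\end{equation}
where $D$ is a fixed left-invariant differential operator of order two.

Part (1) of the next lemma is the classical boundary limit of a Poisson transform; compare \cite{He}.

\begin{lem}\label{inv}
Let $\psi\in C_c^\infty(\G\ba G)$. Then
\begin{enumerate}
\item $\displaystyle\lim_{y\to0}y^{s-2\rho}\,W_\psi(0,y)=\frac{c(s)}{c(2\rho)}\,m(\psi)$;
\item $\displaystyle 2(s-\rho)\frac{c(s)}{c(2\rho)}\,m(\psi)=W_{s\psi-H\psi}(j)-\int_0^1y^{s-2\rho+1}\,W_{D\psi}(0,y)\,dy$.
\end{enumerate}
If $m=m^{\BR}$, then (1) holds for every continuous $\psi$ with $\psi^*\in L^2(X)$.
\end{lem}

\begin{proof}
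If $\Psi$ is continuous on $G$ and $\Psi(pa_yg)=y^{2\rho}\Psi(g)$ for $p\in NM$, then $\int_K\Psi(kg)\,dk$ is independent of $g$. This is the change of variables formula on the sphere $M\ba K$. Apply it to $\Psi(g')=m(g'g^{-1}k_0^{-1}\psi)\hgt(g'j)^s$. For $z=gj$ we get
\begin{equation}\label{poi}
W_\psi(z)=\int_Km(kg^{-1}k_0^{-1}\psi)\,dk=\int_Km(kk_0^{-1}\psi)\hgt(kz)^s\,dk .
\end{equation}
Use the coordinate $u=k^{-1}(\infty)$ on $M\ba K$. Then
$$dk=c(2\rho)^{-1}(1+|u|^2)^{-2\rho}du,\qquad\hgt(k(x,y))=\frac{(1+|u|^2)\,y}{|x-u|^2+y^2}.$$
Under either hypothesis $\psi^*$ is $m$-integrable. So $\beta(u)=m(kk_0^{-1}\psi)$ is bounded and continuous, with $\beta(0)=m(\psi)$. Replacing $u$ by $yu$ gives
\begin{equation}\label{scale}
y^{s-2\rho}\,W_\psi(0,y)=\frac1{c(2\rho)}\int_{\R^{n-1}}\beta(yu)\,\frac{(1+y^2|u|^2)^{s-2\rho}}{(1+|u|^2)^s}\,du .
\end{equation}
For $y\le1$ the integrand is $O((1+|u|^2)^{-\min(\sigma,2\rho)})$, so (1) follows by dominated convergence.

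By \eqref{poi}, $\Delta W_\psi=s(2\rho-s)W_\psi$. In view of \eqref{lap} and \eqref{diff}, this says that
$$\partial_y\big(y^{s-2\rho}\,W_{s\psi-H\psi}(0,y)\big)=y^{s-2\rho+1}\,W_{D\psi}(0,y).$$
Integrate over $(0,1)$, and use (1) and $m(H\psi)=(2\rho-s)m(\psi)$ at the lower endpoint. This gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{equi}}
Put $\sigma_0=\delta-\mathbf s_\G>s_1$. All test functions will be supported in a fixed compact right $K$-invariant set $\Omega\subset\G\ba G$. We write $W^s$ and $W^{\BR}$ for the transforms attached to $m_s$ and $m^{\BR}$. Note that $|W^{\BR}_\psi|\le\|\psi\|$.

The proof of the next lemma uses the customary splitting of an Eisenstein series into a part near $\infty$ and an $L^2$ part; compare \cite{E3}.

\begin{lem}\label{cont}
For $0<y\le1$, the function
$$s\mapsto W^s_\psi(0,y)-\frac{\kappa_\G}{s-\delta}\,W^{\BR}_\psi(0,y)$$
extends holomorphically to $\sigma>s_1$. It is $O(y^{\rho-\sigma}\|\psi\|)$ for $\sigma_0\le\sigma\le n$.
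\end{lem}

\begin{proof}
Let $z=(0,y)$ and $w=\int_Kka_y\psi\,dk$. Then $\|w\|\le\|\psi\|$, $W^s_\psi(z)=\int_XE_sw$ and $W^{\BR}_\psi(z)=\la w,\phi_0\ra$. Put $\omega=1-\bar\eta\cdot1_{\{\hgt\le1\}}$ and $O_s=\sum_{\gamma\in\G_\infty\ba\G}(\omega\hgt^s)\circ\gamma$. Unfolding gives
$$W^s_\psi(z)=\int_0^1w^\eta(v)\,v^{s-2\rho}\,\frac{dv}v+\int_\Omega\psi(g)\,O_s(gk_0z)\,dg .$$
Apply Theorem \ref{ms} on each interval $[e^{-i-1},e^{-i}]$. The first term is then $\kappa_\G\la w,\phi_0\ra/(s-\delta)$ plus a function which is holomorphic for $\sigma>s_1$ and is $O\big(\|w\|\sum_{i\ge0}e^{-i(\sigma-s_1)}\big)$.

By (b), the sum $O_s$ has $O(1)$ nonzero terms at each point. So it is entire in $s$, and $|O_s|^2\ll E_{2\sigma}$. For $\sigma>\rho$, the $K$-invariance of $\Omega$ gives
$$\int_\Omega|O_s(gk_0z)|^2dg\ll m_{2\sigma}(\Omega)\int_K\hgt(kz)^{2\sigma}dk\ll y^{2\rho-2\sigma},$$
locally uniformly in $\sigma$. The last step is the computation \eqref{scale} with $\beta=1$. Hence the second term is holomorphic for $\sigma>\rho$, and Cauchy--Schwarz gives the bound.
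\end{proof}

Insert Lemma \ref{cont} into Lemma \ref{inv}(2). The integral over $y$ converges uniformly, because $\int_0^1y^{1-\rho}dy<\infty$. In terms of Euler's Gamma function, $c(s)=\pi^\rho\,\Gamma(s-\rho)/\Gamma(s)$. So $c(s)$ has no zeros in the strip $\sigma_0\le\sigma\le n$, and $|c(s)|\asymp|s|^{-\rho}$ there. It follows that $m_s(\psi)$ continues to this strip with at most a simple pole, at $s=\delta$. By Lemma \ref{inv}(2) for $m^{\BR}$, the residue is $\kappa_\G m^{\BR}(\psi)$.

We now bound $m_s(\psi)$ in the strip, away from the pole. The eigenvalue equation at $j$ reads
$$s(2\rho-s)\,W^s_\psi(j)=W^s_{(2\rho H-H^2-D)\psi}(j),$$
and it persists under continuation. Thus $sW^s_\psi(j)\ll\cS_2(\psi)$, and the whole right side of Lemma \ref{inv}(2) is $O(\cS_2(\psi))$. So $m_s(\psi)\ll|s|^{\rho-1}\cS_2(\psi)$. Apply this also to $H^{n-1}\psi$ and use $m_s(H\psi)=(2\rho-s)m_s(\psi)$. We obtain
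$$m_s(\psi)\ll|s|^{-\rho-1}\cS_{n+1}(\psi),$$
which is integrable on vertical lines. For $M$-invariant $\psi$, Mellin inversion gives
$$\psi^N(a_y)=\frac1{2\pi i}\int_{\sigma=n}m_s(\psi)\,y^{2\rho-s}\,ds .$$
Moving the line of integration to $\sigma=\sigma_0$ proves the theorem. \qed

\section{Comparing the two main terms}\label{s:comp}

We keep the notation of Section \ref{s:t1}, assume that $\delta<n-1$, and prove Theorem \ref{spec}.

Let $v$ be an $M$-invariant smooth vector of $L^2(\G\ba G)$, with $K$-isotypic components $v_\ell$. On each fiber $K/M$ the function $v_\ell$ is a spherical harmonic, so its maximum is at most $\sqrt{\dim V_\ell}$ times its $L^2$ norm. Hence
\begin{equation}\label{sup}
m^{\BR}(|v_\ell|)\le\la v_\ell^*,\phi_0\ra\le\|v_\ell^*\|\le\sqrt{\dim V_\ell}\,\|v_\ell\| .
\end{equation}
By Cauchy--Schwarz,
$$\sum_\ell\sqrt{\dim V_\ell}\,\|v_\ell\|\ll\Big(\sum_\ell(1+|\ell|)^4\|v_\ell\|^2\Big)^{1/2}\ll\cS_2(v).$$
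Therefore $v^*\in L^2(X)$ and $m^{\BR}(v)=\sum_\ell m^{\BR}(v_\ell)$.

If $v\perp V$, then $W_v^{\BR}=0$, so $m^{\BR}(v)=0$ by Lemma \ref{inv}(1). We may thus replace $\psi$ by its projection to $V$, whose components are $\la\psi,\phi_\ell\ra\phi_\ell$. Put $c_n(\ell)=\kappa_\G m^{\BR}(\phi_\ell)$. The expansion of $\kappa_\G m^{\BR}(\psi)$ and both upper bounds in Theorem \ref{spec} now follow from \eqref{sup} and the display after it.

Suppose that $c_n(\ell)=0$. The $M$-average of each $k\phi_\ell$ is a multiple of $\phi_\ell$, so $m^{\BR}(k\phi_\ell)=0$ for all $k\in K$. By \eqref{poi}, $\phi_\ell$ is then orthogonal to every translate of $\phi_0$, which is absurd.

It remains to check that $v=\phi_\ell$ satisfies
\begin{equation}\label{last}
v^N(a_y)=\kappa_\G\,m^{\BR}(v)\,y^{2\rho-\delta}.
\end{equation}
For $v=g\phi_0$ with $g=n_xa_tk$, both sides equal $\kappa_\G(ty)^{2\rho-\delta}$, by Lemma \ref{avg} and because $m^{\BR}(\phi_0)=1$. The projection from $V$ to $V_\ell$ is an integral over $K$ against a character. Since $\phi_0>0$, Fubini's theorem shows that \eqref{last} also holds for the projection of $g\phi_0$. These projections span a dense subspace of $V_\ell$, which is finite-dimensional. So \eqref{last} holds on all of $V_\ell$. \qed

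\end{document}
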